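\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Power concavity for the fractional $p$-Laplacian]{Power concavity for the fractional $p$-Laplacian and the $m$-mean curvature of subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the concavity theorems of Kennington and Sakaguchi extend to the fractional $p$-Laplacian in convex domains. For $1<p\le 2/(1-s)$ we obtain the optimal power concavity of the solutions and the Brunn--Minkowski inequality for the torsional rigidity. The bound on $p$ cannot be raised: just above it, a concave source can give a solution that is not log-concave. For large $p$, even the torsion function can have non-convex level sets. In the positive results the operator can be read as the mean curvature of a subgraph with respect to a random walk.
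\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

A random walk $m$ on a metric space assigns to each point $x$ the law $m_x$ of a jump from $x$. The $m$-mean curvature of a set $E$ at $x$ is
\begin{equation}\label{curv}
H^m_{\partial E}(x)=1-2m_x(E).
\end{equation}
The basic example in $\R^N$ is $dm^J_x(y)=J(x-y)\,dy$, with $J$ an even probability density. Increasing limits of multiples of such densities include the singular kernels
$$K(h)=\frac{a(h/|h|)}{|h|^{N+sp}},\qquad 0<s<1<p<\infty ,$$
where $a$ is an even Borel function on the unit sphere $\Sp$ with $0<\inf a\le\sup a<\infty$. The associated operator
$$Lu(x)=\mathrm{p.v.}\int_{\R^N}|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)K(x-y)\,dy$$
is the fractional $p$-Laplacian when $a\equiv1$. By a \emph{convex domain} we mean a non-empty bounded open convex set. We consider, in a convex domain $\Omega$, the problem
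\begin{equation}\label{P}
Lu=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ in }\R^N\setminus\Omega .
\end{equation}
For $f\equiv 1$ its solution is the \emph{torsion function} $u_\Omega$.

In the local case the shape of these solutions is well understood. For the Laplacian, $\sqrt{u_\Omega}$ is concave (Makar-Limanov \cite{ML} in the plane, Borell \cite{Bo2} and Kennington \cite{Ke} in general). Kennington also showed that $u^{1/(2+\alpha)}$ is concave whenever
\begin{equation}\label{source}
f=g^\alpha,\qquad g:\Omega\to(0,\infty)\ \hbox{concave},\qquad 0\le\alpha\le1 .
\end{equation}
For the $p$-Laplacian, Sakaguchi \cite{Sa} proved that $u_\Omega^{(p-1)/p}$ is concave for every $p>1$. Colesanti, Cuoghi and Salani \cite{CCS} obtained the corresponding Brunn--Minkowski inequality.

The nonlocal question was raised by Ba\~nuelos in the linear case $p=2$, $a\equiv1$. Kulczycki \cite{Ku} answered it for $s=1/2$ and $N=2$, and Li and Shi \cite{LS} obtained strict concavity for $s=1/2$. The best result we know of is the recent theorem of Liu, Shi and Zhang \cite{LSZ}, which proves Kulczycki's conjecture: for $p=2$, $a\equiv1$, all $s$, and $f$ as in \eqref{source}, the function $u^{1/(2s+\alpha)}$ is concave, with negative definite Hessian if $f$ is smooth. For $p\ne2$ we are not aware of any result in general convex domains, not even on the convexity of the level sets of $u_\Omega$.

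Our purpose is to answer the nonlinear question. In contrast with the local case, the answer depends on $p$.
\begin{enumerate}
\item[(A)] Let $1<p\le 2/(1-s)$. For every $N$, every $a$ and every $f$ as in \eqref{source},
$$u^{\frac{p-1}{sp+\alpha}}\quad\hbox{is concave in }\Omega$$
(Corollary \ref{concave}). The exponent is optimal for $N\ge2$ (Proposition \ref{optimal}), and $\int u_\Omega$ satisfies the Brunn--Minkowski inequality (Corollary \ref{BM}).
\item[(B)] Let $2/(1-s)<p<3/(1-s)$ and $a\equiv1$. In the unit ball there is a concave $f$, with $1\le f\le3$, for which $u$ is not log-concave (Theorem \ref{kink}).
\item[(C)] Let $N\ge2$, $a\equiv 1$ and $p\ge p_0(N,s)$. The torsion function of a circular cone (a triangle if $N=2$) has a non-convex superlevel set (Theorem \ref{cone}).
\end{enumerate}
Thus $2/(1-s)$ is the largest $p_*$ such that the Kennington--Sakaguchi theorem holds for all $p\le p_*$. The same threshold appears in the $C^{1,\alpha}$ theory of \cite{GJS}. For $p=2$ and $a\equiv 1$, statement (A) gives back the concavity in \cite{LSZ}, but not its strict form. We do not decide the case $f\equiv1$ for $2/(1-s)<p<p_0$, nor the case of general concave $f$ for $3/(1-s)\le p<p_0$.

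Our use of level sets follows the study of the $(BV,L^1)$-decomposition by Maz\'on, Solera and Toledo \cite{MST}. They use the layer cake formula to turn a nonlocal problem for functions into one for sets in a random walk space, and they bound the curvature \eqref{curv} of an optimal set by cutting small pieces from it. For $p>1$ the level sets interact, so we keep them together in the subgraph of a power of $u$. Then $Lu$ becomes a renormalized $m$-mean curvature of this subgraph. For $p\le 2/(1-s)$, the law of the jumps splits into measures with non-increasing densities on half-lines, and this makes the curvature convex under Minkowski addition.

Several other ingredients are borrowed. The comparison with a Minkowski combination of solutions follows the envelope method of Alvarez, Lasry and Lions \cite{ALL}. Inequalities of Brunn--Minkowski type were applied to nonlocal curvatures in \cite{CNR}. Our passage between weak and pointwise inequalities adapts arguments of \cite{CS}, \cite{JJ} and \cite{KKL}; we give the proofs.

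\subsection{The $p$-Laplacian of a Random Walk}
Throughout the paper,
$$q=p-1,\qquad \sigma=sp,\qquad \psi(t)=|t|^{q-1}t .$$
Let $X(\Omega)$ be the space of functions in $W^{s,p}(\R^N)$ that vanish a.e. outside $\Omega$. For $0\le f\in L^\infty(\Omega)$, the \emph{solution} of \eqref{P} is the unique minimizer in $X(\Omega)$ of
$$\frac1{2p}\iint|u(x)-u(y)|^pK(x-y)\,dx\,dy-\int_\Omega fu .$$
We use freely the weak comparison principle: $u\ge0$, and $u$ increases with $\Omega$ and with $f$. It follows by testing with the positive part of the difference of two solutions.

For $\rho>0$ and $w$ in $L^p(\R^N)$ or bounded, set
$$L_\rho w(x)=\int_{|h|>\rho}\psi\big(w(x)-w(x+h)\big)K(h)\,dh .$$
Up to a constant factor, this is the $p$-Laplacian of $m^J$ with $J$ proportional to $K\1_{\{|h|>\rho\}}$. If $\eta\in L^p(\R^N)$ has bounded support, Green's formula reads
\begin{equation}\label{green}
\int\eta\,L_\rho w=\frac12\iint_{|x-y|>\rho}\psi\big(w(x)-w(y)\big)\big(\eta(x)-\eta(y)\big)K(x-y)\,dx\,dy .
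\end{equation}
Hence the Euler--Lagrange equation of the solution $u$ is
\begin{equation}\label{weak}
\lim_{\rho\to0}\int\eta\,L_\rho u=\int_\Omega f\eta\qquad\hbox{for all }\eta\in X(\Omega).
\end{equation}

\begin{lemma}\label{barrier}
Let $u$ solve \eqref{P}, let $b$ be a bounded Borel function and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $(u-b)^+\in X(\Omega)$ and $L_\rho b\ge f+\varepsilon$ a.e. on $\{u>b\}$ for all small $\rho$, then $u\le b$ a.e.
\item[(ii)] If $(b-u)^+\in X(\Omega)$ and $L_\rho b\le f-\varepsilon$ a.e. on $\{b>u\}$ for all small $\rho$, then $b\le u$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=(u-b)^+$. By \eqref{green} and the monotonicity of $\psi$, we have $\int\eta(L_\rho u-L_\rho b)\ge0$. Then \eqref{weak} gives $-\varepsilon\int\eta\ge0$, which proves (i). The proof of (ii) is symmetric.
\end{proof}

\subsection{Contact Points}
Set $\ell=\max\{2,p/q\}$, so that $\ell q\ge p$.

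\begin{lemma}\label{test}
Let $M\ge1$ and $0<r_0\le1$. Assume that either
\begin{enumerate}
\item[(a)] $\varphi\in C^2(B(x,r_0))$, $|D^2\varphi|\le M$ and $1/M\le|\nabla\varphi(x)|\le M$, or
\item[(b)] $\varphi(y)=c+c'|y-z|^\ell$, with $0\le c'\le M$ and $|x-z|\le M$.
\end{enumerate}
Then, with $C=C(M,N,s,p,a)$ and for $0<r\le r_0$,
$$\int_{|h|<r}\big|\psi(\varphi(x+h)-\varphi(x))-\psi(\nabla\varphi(x)\cdot h)\big|K(h)\,dh\le Cr^{p-\sigma}.$$
Consequently, for $0<\rho<r\le r_0$,
\begin{equation}\label{annulus}
\Big|\int_{\rho<|h|<r}\psi(\varphi(x)-\varphi(x+h))K(h)\,dh\Big|\le Cr^{p-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
If $q\ge1$, the integrand is at most $C|h|^pK(h)$. Let $q<1$. Then $|\psi(A+B)-\psi(A)|\le C|A|^{q-1}|B|$ for $A\neq0$, and $\int_{\Sp}|\omega_1|^{q-1}d\omega<\infty$. So the integral is at most
$$C\,|\nabla\varphi(x)|^{q-1}\sup_{B(x,r)}|D^2\varphi|\ r^{p-\sigma},$$
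which settles (a). In case (b) we may take $c'=1$. Put $t=|x-z|$. On $\{|h|<\min\{t,r\}\}$ we use the last bound, in which the coefficient of $r^{p-\sigma}$ is at most $Ct^{(\ell-1)(q-1)+\ell-2}=C$. For $|h|\ge t$, both values of $\psi$ are $O(|h|^{\ell q})=O(|h|^p)$. Finally, \eqref{annulus} follows because $\psi(\nabla\varphi(x)\cdot h)K(h)$ is odd in $h$.
\end{proof}

\begin{definition}\label{contact}
A point $x$ is a \emph{contact point with slope $\xi\in\R^N$} of a bounded Borel function $w$ if, for some $C>0$ and all small $h$,
$$w(x+h)\le w(x)+\xi\cdot h+C|h|^{n},$$
where $n=2$ if $\xi\ne0$, and $n=\ell$ if $\xi=0$.
\end{definition}

If $w\ge0$ and $w(x)>0$, then $x$ is also a contact point of every positive power of $w$, with the slope given by the chain rule.

Suppose that $w\le\varphi$ in $B(x,r_0)$ with equality at $x$, where $\varphi$ is as in Lemma \ref{test}. Then \eqref{annulus} gives $L_\rho w(x)\ge L_rw(x)-Cr^{p-\sigma}$ for $\rho<r\le r_0$. Therefore the limit $Lw(x):=\lim_{\rho\to0}L_\rho w(x)$ exists in $(-\infty,+\infty]$ at every contact point, and
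\begin{equation}\label{rate}
L_rw(x)\le Lw(x)+Cr^{p-\sigma}\qquad\hbox{for } r\le r_0 .
\end{equation}

\section{The Dirichlet Problem in Convex Domains}

In this section $s$ and $p$ are arbitrary. We take $f$ as in \eqref{source}, let $u$ be the solution of \eqref{P}, and set
$$\gamma=\frac{\sigma+\alpha}{q},\qquad v=u^{1/\gamma}.$$

\subsection{First Properties of the Solution}
For $x\in\Omega$ and $\omega\in\Sp$, let $R(x,\omega)=\sup\{r:x+r\omega\in\Omega\}$. For the linear torsion problem, inequality \eqref{radial} below is due to Kulczycki \cite{Ku}. For barriers of the kind used here, see \cite{IMS}.

\begin{proposition}\label{reg}
The solution $u$ is continuous in $\R^N$, and it is positive and locally Lipschitz in $\Omega$. For $x\in\Omega$, $\omega\in\Sp$ and $0\le r<R(x,\omega)$,
\begin{equation}\label{radial}
\Big(1-\frac r{R(x,\omega)}\Big)v(x)\le v(x+r\omega)\le\Big(1+\frac r{R(x,-\omega)}\Big)v(x).
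\end{equation}
\end{proposition}

\begin{proof}
Let $e\in\Sp$, $0<\kappa<\min\{1,\sigma/(2q)\}$ and $b_\kappa(x)=((x\cdot e)^+)^\kappa$. If $x\cdot e=1$ and $\rho<1/2$, then
$$L_\rho b_\kappa(x)=\int_{h\cdot e\le-1}K(h)\,dh+\kappa^q\int_{h\cdot e>-1,\ |h|>\rho}\psi\Big(\frac{1-(1+h\cdot e)^\kappa}{\kappa}\Big)K(h)\,dh .$$
The last integral is bounded uniformly in $\kappa$, $\rho$ and $e$. For $|h|<1/2$ this follows from \eqref{annulus}, and for $|h|\ge1/2$ from $|t^\kappa-1|\le\kappa|\log t|\max\{1,t^\kappa\}$. We fix a small $\kappa$ and obtain, by scaling,
$$L_\rho b_\kappa(x)\ge c\,(x\cdot e)^{\kappa q-\sigma}\qquad\hbox{for }0<2\rho<x\cdot e,$$
with $c>0$.

Let $x_0\in\partial\Omega$, and choose $e$ with $(x-x_0)\cdot e>0$ in $\Omega$. For $\tau\in(0,1)$ put
$$b(x)=M\min\{b_\kappa(x-x_0+\tau e),\,(1+\operatorname{diam}\Omega)^\kappa\}.$$
This function is non-negative, and it is Lipschitz near $\overline\Omega$. Lemma \ref{barrier}(i) applies for a large $M$ independent of $\tau$ and $x_0$. Letting $\tau\to0$ gives
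\begin{equation}\label{decay}
u(x)\le M\big((x-x_0)\cdot e\big)^\kappa\qquad\hbox{for a.e. }x\in\Omega .
\end{equation}
In particular, $u$ is bounded.

Now fix $z\in\Omega$ and $\lambda\in(0,1)$, and write $y=\lambda x+(1-\lambda)z$. The function $y\mapsto\lambda^\gamma u(x)$ solves \eqref{P} in $\lambda\Omega+(1-\lambda)z\subset\Omega$ with source $(\lambda g(x))^\alpha\le g(y)^\alpha$. By comparison,
\begin{equation}\label{dilation}
v(\lambda x+(1-\lambda)z)\ge\lambda v(x)\qquad\hbox{for a.e. }x\in\Omega .
\end{equation}
Differentiating at $\lambda=1$, we get $v+(z-x)\cdot\nabla v\ge0$ in $\mathcal D'(\Omega)$ for every $z\in\Omega$. Taking differences of these measures shows that $\nabla v$ is a measure.

If $\overline B(x_1,r)\subset\Omega$, the choices $z=x_1\pm re_j$ give $r|\partial_jv|\le v+\frac r{2N}|\nabla v|$ in $B(x_1,\frac r{2N})$. Summing over $j$ yields $|\nabla v|\le2Nv/r$ there, so $v$ is locally Lipschitz. It follows that \eqref{dilation} holds for all $x\in\Omega$ and $z\in\overline\Omega$, which gives \eqref{radial}. Positivity follows from \eqref{radial}, since $u\not\equiv0$. Continuity at $\partial\Omega$ follows from \eqref{decay}.
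\end{proof}

\subsection{The Euler--Lagrange Equation at Contact Points}
The next result plays the role of the curvature bounds for minimizers in \cite[Section 3.1]{MST}. The piece that we cut off is a small cap of the subgraph.

\begin{proposition}\label{pointwise}
If $x_0\in\Omega$ is a contact point of $u$, then $Lu(x_0)\le f(x_0)$.
\end{proposition}

\begin{proof}
Increasing $C$ in Definition \ref{contact}, we find $\varphi$ and a ball $B=B(x_0,2r_0)\Subset\Omega$ with the following properties: $\varphi(x_0)=u(x_0)$, $\varphi>u$ in $\overline B\setminus\{x_0\}$, and \eqref{annulus} holds uniformly for $x\in B(x_0,r_0)$. For small $\tau>0$, the function $\eta=(u-\varphi+\tau)^+\1_B$ belongs to $X(\Omega)$ and is supported in $B(x_0,r_0)$.

Let $\rho<r<r_0$. Green's formula for the kernel $K\1_{\{\rho<|h|<r\}}$ and the monotonicity of $\psi$ give
$$\int\eta\,(L_\rho u-L_ru)\ge\int\eta(x)\int_{\rho<|h|<r}\psi(\varphi(x)-\varphi(x+h))K(h)\,dh\,dx\ge-Cr^{p-\sigma}\int\eta .$$
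By \eqref{weak}, $\int\eta\,(L_ru-f-Cr^{p-\sigma})\le0$. As $\tau\to0$, the support of $\eta$ shrinks to $x_0$. Since $L_ru$ and $f$ are continuous, we obtain $L_ru(x_0)\le f(x_0)+Cr^{p-\sigma}$. It remains to let $r\to0$.
\end{proof}

\begin{proposition}\label{comparison}
Let $w\ge0$ be bounded and upper semi-continuous in $\R^N$, with $w=0$ outside $\Omega$. If $Lw(x)\le f(x)$ at every contact point $x$ with $w(x)>0$, then $w\le u$.
\end{proposition}

\begin{proof}
Fix $\tau\in(0,1)$. For $\delta>0$ set
$$w_\delta(x)=\max_z\big\{w(z)-|x-z|^\ell/\delta\big\},\qquad b=(1-\tau)(w_\delta-\tau).$$
The function $w_\delta\ge w$ is Lipschitz with compact support. Let $b(x)>0$, and let $z$ attain the maximum. Then $z$ lies in the compact set $\{w\ge\tau\}\subset\Omega$, and $|x-z|^\ell\le\delta\sup w$. So, for small $\delta$, both points lie in a fixed compact subset of $\Omega$, and $(b-u)^+\in X(\Omega)$.

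The function $w_\delta(x)+|x-\cdot\,|^\ell/\delta$ lies above $w$ and equals it at $z$. Hence $z$ is a contact point of $w$. Moreover, $w_\delta(x+h)-w_\delta(x)\ge w(z+h)-w(z)$ for all $h$. By \eqref{rate},
$$L_\rho b(x)\le(1-\tau)^qL_\rho w(z)\le(1-\tau)^q\big(f(z)+C_\delta\,\rho^{p-\sigma}\big),$$
with $C_\delta$ independent of $x$. Since $f$ is positive and continuous, there is $\varepsilon>0$ such that the right-hand side is at most $f(x)-\varepsilon$ when first $\delta$ and then $\rho$ are small. Lemma \ref{barrier}(ii) gives $(1-\tau)(w-\tau)\le b\le u$. Now let $\tau\to0$.
\end{proof}

\section{Power Concavity}

\subsection{The Geometric Problem}
In this subsection and the next we assume that
\begin{equation}\label{range}
p\le\frac2{1-s},\qquad\hbox{that is,}\qquad q-1\le\sigma .
\end{equation}
Let $G(t)=\psi(t^\gamma-1)$ for $t\ge0$. On $Y=\R^N\times(0,\infty)$ consider the measure $d\mu=K(h)G'(t)\,dh\,dt$. For a bounded Borel function $U\ge0$ on $\R^N$, let
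$$S(U)=\{(h,t)\in Y: t\le U(h)\}.$$
If $U(0)=1$, then $L_\rho(U^\gamma)(0)=-\int_{|h|>\rho}G(U)K$. So, for two such functions $U$ and $T$, the layer cake formula gives
\begin{equation}\label{cake}
L_\rho(U^\gamma)(0)-L_\rho(T^\gamma)(0)=\int_{\{|h|>\rho\}}\big(\1_{S(T)}-\1_{S(U)}\big)\,d\mu .
\end{equation}

We decompose $\mu$ along two families of half-lines. Below the level $1$ they are horizontal, and above it they issue from the point $(0,1)$:
\begin{equation}\label{rays}
\begin{split}
\mu(A)={}&\int_{\Sp}a(\omega)\int_0^1G'(t)\int_0^\infty\1_A(r\omega,t)\,r^{-1-\sigma}\,dr\,dt\,d\omega\\
&+\int_{\Sp}a(\omega)\int_0^\infty\!\!\int_0^\infty\1_A(r\omega,1+rz)\,r^{-\sigma}G'(1+rz)\,dr\,dz\,d\omega .
\end{split}
\end{equation}
Assumption \eqref{range} enters only through the following lemma.

\begin{lemma}\label{mono}
For every $z>0$, the function $r\mapsto r^{-\sigma}G'(1+rz)$ is non-increasing in $(0,\infty)$.
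\end{lemma}

\begin{proof}
We must show that $(t-1)G''(t)\le\sigma G'(t)$ for $t>1$. There $G'(t)=q\gamma(t^\gamma-1)^{q-1}t^{\gamma-1}$. With $y=1/t$,
$$\frac{(t-1)G''(t)}{G'(t)}=(q-1)Q+(\gamma-1)(1-y),\qquad Q=\frac{\gamma(1-y)}{1-y^\gamma}.$$
Since $\min\{1,\gamma\}(1-y)\le1-y^\gamma\le1$, we have $\gamma(1-y)\le Q\le\max\{1,\gamma\}$. If $q\ge1$, the quotient is therefore at most
$$q\max\{1,\gamma\}-1=\max\{q-1,\ \sigma+\alpha-1\}\le\sigma .$$
If $q<1$, it is at most $(q\gamma-1)(1-y)=(\sigma+\alpha-1)(1-y)\le\sigma$.
\end{proof}

For $j\in\mathbb N$, define $\mu_j$ by modifying \eqref{rays} in two ways. We restrict $z$ to $(0,j)$, and we replace each of the densities $k(r)=r^{-1-\sigma}$ and $k(r)=r^{-\sigma}G'(1+rz)$ by $\min\{k(r),j\}\1_{\{r\le j\}}$. The measures $\mu_j$ are finite and increase to $\mu$. Taking $\mu_j/\mu_j(Y)$ as the law of a jump from $(0,1)$, and moving it by horizontal translations and by dilations, we obtain a random walk $m^j$ on $Y$.

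\begin{proposition}\label{convexcurv}
Let $\lambda_0,\lambda_1\ge0$ with $\lambda_0+\lambda_1=1$. Let $A_0,A_1,A\subset Y$ be Borel sets that contain $\{0\}\times(0,1]$ and satisfy $\lambda_0A_0+\lambda_1A_1\subset A$. Then $\mu_j(A)\ge\lambda_0\mu_j(A_0)+\lambda_1\mu_j(A_1)$. Equivalently,
$$H^{m^j}_{\partial A}(0,1)\le\lambda_0H^{m^j}_{\partial A_0}(0,1)+\lambda_1H^{m^j}_{\partial A_1}(0,1).$$
\end{proposition}

\begin{proof}
Fix one of the half-lines in \eqref{rays}. Let $E_0,E_1,E\subset[0,\infty)$ be the sets of values of $r$ at which it meets $A_0,A_1,A$. Then $0\in E_0\cap E_1$ and $\lambda_0E_0+\lambda_1E_1\subset E$. The sets $E_i\cap[0,R]$ are non-empty, so the Brunn--Minkowski inequality on the line gives
$$|E\cap[0,R]|\ge\lambda_0|E_0\cap[0,R]|+\lambda_1|E_1\cap[0,R]|\qquad\hbox{for all }R>0 .$$
By the layer cake formula, $\int_Ek\ge\lambda_0\int_{E_0}k+\lambda_1\int_{E_1}k$ for every non-increasing $k\ge0$. (This one-dimensional fact is known; see \cite{FM}.) By Lemma \ref{mono}, it applies to all the densities that define $\mu_j$. We conclude by integrating over the half-lines.
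\end{proof}

\begin{proposition}\label{operator}
Let $\lambda_0,\lambda_1$ be as above. Let $U_0,U_1,U\ge0$ be bounded Borel functions equal to $1$ at the origin, all three having the origin as a contact point with the same slope $\xi$. Assume that
$$U(\lambda_0h_0+\lambda_1h_1)\ge\lambda_0U_0(h_0)+\lambda_1U_1(h_1)\qquad\hbox{whenever }U_0(h_0)U_1(h_1)>0,$$
and that $L(U_i^\gamma)(0)<\infty$ for $i=0,1$. Then
$$L(U^\gamma)(0)\le\lambda_0L(U_0^\gamma)(0)+\lambda_1L(U_1^\gamma)(0).$$
\end{proposition}

\begin{proof}
Let $T(h)=\min\{2,(1+\xi\cdot h)^+\}$. By Lemma \ref{test}, $L(T^\gamma)(0)$ is finite. Let $W$ be any of $U_0,U_1,U$. We claim that
$$\mu\big(S(W)\setminus S(T)\big)=\int\big(\psi(W^\gamma-1)-\psi(T^\gamma-1)\big)^+K<\infty .$$
Only a neighbourhood of the origin matters. If $\xi\ne0$, we apply Lemma \ref{test}(a) to $T^\gamma$ and to the upper bound $(1+\xi\cdot h+C|h|^2)^\gamma$ of $W^\gamma$; these two functions have the same gradient at $0$. If $\xi=0$, the integrand is $O(|h|^{\ell q}K)$. This proves the claim.

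By monotone convergence, and by \eqref{cake} for the second equality,
$$\lim_{j\to\infty}\big[\mu_j(S(T))-\mu_j(S(W))\big]=\mu\big(S(T)\setminus S(W)\big)-\mu\big(S(W)\setminus S(T)\big)=L(W^\gamma)(0)-L(T^\gamma)(0).$$
It remains to apply Proposition \ref{convexcurv} to $S(U_0)$, $S(U_1)$ and $S(U)$.
\end{proof}

\subsection{Minkowski Combinations of Solutions}

\begin{theorem}\label{main}
Assume \eqref{range}. Let $0\le\alpha\le1$, $\gamma=(sp+\alpha)/(p-1)$, and let $\theta_0,\theta_1>0$ with $\theta_0+\theta_1=1$. Let $\Omega_0,\Omega_1$ be convex domains and $\Omega=\theta_0\Omega_0+\theta_1\Omega_1$. Let $g_0,g_1,g$ be positive concave functions on these three sets such that
$$g(\theta_0x_0+\theta_1x_1)\ge\theta_0g_0(x_0)+\theta_1g_1(x_1)\qquad\hbox{for }x_i\in\Omega_i .$$
Then the solutions $u_0,u_1,u$ of \eqref{P} in $\Omega_0,\Omega_1,\Omega$, with sources $g_0^\alpha,g_1^\alpha,g^\alpha$, satisfy
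$$u(\theta_0x_0+\theta_1x_1)^{1/\gamma}\ge\theta_0u_0(x_0)^{1/\gamma}+\theta_1u_1(x_1)^{1/\gamma}\qquad\hbox{for }x_i\in\Omega_i .$$
\end{theorem}

\begin{proof}
Let $v_i=u_i^{1/\gamma}$. For $x\in\overline\Omega$ set
$$V(x)=\max\big\{\theta_0v_0(x_0)+\theta_1v_1(x_1):\ x_i\in\overline\Omega_i,\ \theta_0x_0+\theta_1x_1=x\big\},$$
and set $V=0$ elsewhere. By Proposition \ref{reg}, $V$ is bounded and upper semi-continuous. If $V(x)>0$, then one of the optimal points $x_i$ is interior, so $x\in\Omega$. By Proposition \ref{comparison}, it suffices to prove that $L(V^\gamma)(x)\le g(x)^\alpha$ at every contact point $x$ of $V^\gamma$ with $V(x)>0$.

Such an $x$ is a contact point of $V$, with some slope $\xi$. Let $x_0,x_1$ be optimal for $x$, and put
$$c=V(x),\qquad c_i=v_i(x_i),\qquad \lambda_i=\theta_ic_i/c,\qquad I=\{i:c_i>0\}.$$
For $i\in I$ and small $h$ we have
$$\theta_i\big(v_i(x_i+h)-v_i(x_i)\big)\le V(x+\theta_ih)-V(x).$$
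So $x_i\in\Omega_i$ is a contact point of $v_i$ with the same slope $\xi$, and Proposition \ref{pointwise} gives $Lu_i(x_i)\le g_i(x_i)^\alpha$.

Now define
$$U(h)=\frac{V(x+ch)}{c},\qquad U_i(h)=\frac{v_i(x_i+c_ih)}{c_i}\quad(i\in I).$$
If $i\notin I$, then $\lambda_i=0$ and we put $U_i=U_{1-i}$. Suppose that $U_0(h_0)U_1(h_1)>0$. The points $y_i=x_i+c_ih_i$ lie in $\overline\Omega_i$, and $\theta_0y_0+\theta_1y_1=x+c(\lambda_0h_0+\lambda_1h_1)$. By the definition of $V$,
$$U(\lambda_0h_0+\lambda_1h_1)\ge\lambda_0U_0(h_0)+\lambda_1U_1(h_1).$$
Since $\gamma q-\sigma=\alpha$, scaling gives $L(U^\gamma)(0)=c^{-\alpha}L(V^\gamma)(x)$, and $L(U_i^\gamma)(0)=c_i^{-\alpha}Lu_i(x_i)$ for $i\in I$. By Proposition \ref{operator} and the concavity of $t\mapsto t^\alpha$,
$$L(V^\gamma)(x)\le c^\alpha\sum_{i\in I}\lambda_i\Big(\frac{g_i(x_i)}{c_i}\Big)^\alpha\le\Big(\sum_{i\in I}\theta_ig_i(x_i)\Big)^\alpha\le g(x)^\alpha .$$
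If some $x_i$ lies on $\partial\Omega_i$, the last inequality follows by approaching it from inside, since $g$ is continuous at $x$.
\end{proof}

Taking $\Omega_0=\Omega_1$ and $g_0=g_1=g$, we obtain the concavity theorem.

\begin{corollary}\label{concave}
Let $1<p\le2/(1-s)$, let $\Omega$ be a convex domain and let $f$ be as in \eqref{source}. If $u$ solves \eqref{P}, then $u^{(p-1)/(sp+\alpha)}$ is concave in $\Omega$. In particular, $u_\Omega^{(p-1)/(sp)}$ is concave.
\end{corollary}

\begin{corollary}\label{BM}
Let $1<p\le2/(1-s)$, $\mathcal T(\Omega)=\int u_\Omega$ and $\mathfrak d=N+\frac{sp}{p-1}$. For convex domains $\Omega_0,\Omega_1$ and $\theta\in(0,1)$,
$$\mathcal T\big((1-\theta)\Omega_0+\theta\Omega_1\big)^{1/\mathfrak d}\ge(1-\theta)\,\mathcal T(\Omega_0)^{1/\mathfrak d}+\theta\,\mathcal T(\Omega_1)^{1/\mathfrak d}.$$
\end{corollary}

\begin{proof}
The Borell--Brascamp--Lieb inequality (\cite{Bo1}, \cite{BL}) states the following. Let $u_0,u_1,u\ge0$ have finite positive integrals, and suppose that the conclusion of Theorem \ref{main} holds whenever $u_0(x_0)u_1(x_1)>0$. Then $(\int u)^{1/(N+\gamma)}\ge\sum_i\theta_i(\int u_i)^{1/(N+\gamma)}$. We apply this with $\alpha=0$.
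\end{proof}

\begin{proposition}\label{optimal}
Let $N\ge2$, $0\le\alpha\le1$ and $\beta>1/\gamma$. There are a convex domain and a source as in \eqref{source} for which $u^\beta$ is not concave.
\end{proposition}

\begin{proof}
Write $x=(x',x_N)$. Take $\Omega=\{|x'|<\varepsilon x_N,\ x_N<1\}$ and $g=x_N$. Fix $\tau\in(0,1/2)$. Let $\varphi(x)=(x_N+\tau)^\gamma$ for $-\tau/2\le x_N\le2$, extended continuously by constants. For $x\in\Omega$,
$$L_\rho(\varphi\1_\Omega)(x)=L_\rho\varphi(x)+\int_{y\notin\Omega,\ |y-x|>\rho}\big[\psi(\varphi(x))-\psi(\varphi(x)-\varphi(y))\big]K(x-y)\,dy .$$
The first term is at least $-C_\tau$, by \eqref{annulus}, and the bracket is non-negative.

Put $r=\varepsilon(x_N+\tau)$. For small $\varepsilon$, the ball $B(x+5re_1,r)$ does not meet $\Omega$, and $\varphi\ge\varphi(x)/2$ on it. So, for $\rho<4\varepsilon\tau$, the integral is at least $c\,\varphi(x)^qr^{-\sigma}=c\,\varepsilon^{-\sigma}(x_N+\tau)^\alpha$. If $\varepsilon$ is small in terms of $\tau$, Lemma \ref{barrier}(i) therefore gives $u\le C\varepsilon^{\sigma/q}\varphi$ in $\Omega$, with $C$ independent of $\varepsilon$ and $\tau$.

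On the other hand, comparison with the ball $B(e_N/2,\varepsilon/4)\subset\Omega$ gives $u(e_N/2)\ge c\,\varepsilon^{\sigma/q}$. If $u^\beta$ were concave, then $u^\beta(\tau e_N)\ge2\tau u^\beta(e_N/2)$, and so $\tau\le C\tau^{\beta\gamma}$. This is false for small $\tau$.
\end{proof}

\subsection{The Threshold in $p$}
From now on $a\equiv1$ and $\sigma<q$. By Proposition \ref{reg}, the integral defining $Lu$ then converges absolutely and locally uniformly in $\Omega$. By \eqref{weak}, $Lu=f$ at every point of $\Omega$.

\begin{theorem}\label{kink}
Let $N\ge1$ and $\frac2{1-s}<p<\frac3{1-s}$, and let $\Omega$ be the unit ball. For some $c\in(-1,1)$, the solution $u_c$ of \eqref{P} with the concave source $f_c(x)=3+\min\{x_1-c,0\}$ is not log-concave.
\end{theorem}

\begin{proof}
The hypothesis on $p$ means that $\kappa:=q-\sigma\in(1,2)$. Suppose that every $u_c$ is log-concave.

By comparison, $u_\Omega\le u_c\le3^{1/q}u_\Omega$, and $c\mapsto u_c$ is continuous in the uniform norm. By \eqref{radial}, for each compact subset of $\Omega$ there is $M$, independent of $c$, such that
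\begin{equation}\label{lip}
|u_c(y)-u_c(x)|\le M\min\{|y-x|,1\}
\end{equation}
for all $x$ in that subset and all $y\in\R^N$. Put $x_c=ce_1$ and
$$A_c=\int\psi'\big(u_c(x_c)-u_c(x_c+h)\big)K(h)\,dh,\qquad B_c=-\int\psi\big(u_c(x_c)-u_c(x_c+h)\big)\nabla K(h)\,dh .$$
Since $\kappa>1$, both integrals converge absolutely and depend continuously on $c$. Moreover $A_c>0$, and $B_c$ is parallel to $e_1$ by symmetry.

\emph{Step 1: an expansion at $x_c$.} Let $\xi\in\Sp$ and let $t>0$ be small. Set $w_t(y)=(u_c(x_c+ty)-u_c(x_c))/t$. Subtracting the equations at $x_c+t\xi$ and at $x_c$, and rescaling, we get
\begin{equation}\label{expansion}
f_c(x_c+t\xi)-f_c(x_c)=tA_cw_t(\xi)+tB_c\cdot\xi+t^\kappa\int F_t(y)\,dy,
\end{equation}
where
\begin{align*}
F_t(y)={}&\psi\big(w_t(\xi)-w_t(y)\big)K(y-\xi)-\big[\psi(-w_t(y))+w_t(\xi)\psi'(-w_t(y))\big]K(y)\\
&+\psi(-w_t(y))\,\nabla K(y)\cdot\xi .
\end{align*}
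By \eqref{lip}, $|F_t(y)|\le C(|y-\xi|^{\kappa-N}+|y|^{\kappa-1-N})$ for $|y|\le2$. For $|y|>2$, Taylor's formula gives $|F_t(y)|\le C(1+|y|^{q-2})|y|^{-N-\sigma}$; when $q<2$ we use here that $\psi'$ is $(q-1)$-H\"older. As $1<\kappa<2$, these bounds are integrable, and they do not depend on $t$.

\emph{Step 2: the choice of $c$.} By \eqref{expansion} with $\xi=e_1$, the right derivative of $u_c$ at $x_c$ along $e_1$ equals $-B_c\cdot e_1/A_c$. For $c$ close to $\pm1$ we have $u_c(x_c)<u_c(0)$. By log-concavity, this derivative is positive for $c$ near $-1$ and negative for $c$ near $1$. Hence we can fix $c$ with $B_c=0$. With $z=1/A_c$, formula \eqref{expansion} shows that $w_t(y)\to z\min\{y_1,0\}$ for every $y$ as $t\to0$.

\emph{Step 3: the sign of the remainder.} Take $\xi=-e_1$. We pass to the limit by dominated convergence and integrate in $y_2,\dots,y_N$, which turns $K$ into $c_N|y_1|^{-1-\sigma}$ with $c_N>0$. Separating $y_1=r>0$ from $y_1=-r<0$, we obtain
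$$\lim_{t\to0}\int F_t=c_Nz^q\Big(-\int_0^\infty\frac{dr}{(1+r)^{1+\sigma}}+\int_0^\infty\Big[\frac{\psi(r-1)}{|r-1|^{1+\sigma}}-r^{\kappa-1}+(\kappa-1)r^{\kappa-2}\Big]dr\Big).$$
Over $(0,R)$, the second integral equals $\big((R-1)^\kappa-1-R^\kappa\big)/\kappa+R^{\kappa-1}$, and this tends to $-1/\kappa$ because $\kappa<2$. So the limit is $-c_Nz^q(1/\sigma+1/\kappa)<0$. By \eqref{expansion}, there is $c'>0$ with
$$u_c(x_c-te_1)\ge u_c(x_c)-zt+c't^\kappa\qquad\hbox{for small }t>0 .$$
But $t\mapsto u_c(x_c-te_1)$ has right derivative $-z$ at $0$, so log-concavity gives $u_c(x_c-te_1)\le u_c(x_c)-zt+O(t^2)$. Since $\kappa<2$, this is a contradiction.
\end{proof}

For large $p$ no source is needed, and even quasi-concavity is lost.

\begin{theorem}\label{cone}
Let $N\ge2$, $s\in(0,1)$ and $\Omega=\{(x',x_N):0<x_N<1-|x'|\}$. There is $p_0=p_0(N,s)$ such that, for $p\ge p_0$, some set $\{u_\Omega\ge t\}$ with $t>0$ is not convex.
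\end{theorem}

\begin{proof}
Write $u=u_\Omega$. Here $\gamma=\sigma/q$ decreases to $s$ as $p\to\infty$. All the statements below are for large $p$, and the constants do not depend on $p$. For $x\in\Omega$ set
$$I_\pm(x)=\int\big((u(y)-u(x))^\pm\big)^qK(x-y)\,dy,\qquad \Lambda(x)=\int_{\R^N\setminus\Omega}K(x-y)\,dy=\frac1\sigma\int_{\Sp}R(x,\omega)^{-\sigma}d\omega ,$$
and $W=u^q\Lambda$. The equation reads $I_-=1+I_+$.

\emph{Step 1: a two-sided estimate.} Clearly $W\le I_-$. Since $\gamma<1$, \eqref{radial} gives $u(x+r\omega)\ge(1-r/R(x,\omega))u(x)$. Integrating in polar coordinates, we get $I_-\le(1+\frac\sigma{q-\sigma})W=W/(1-\gamma)$.

Call $x\in\Omega$ \emph{low} if its distance to $\{y_N\ge1-|y'|\}$ is at least $2x_N$. Let
$$k_p=\frac1\sigma\int_{\Sp}(\omega_N^+)^\sigma d\omega,$$
which is comparable to $q^{-(N+1)/2}$. At a low point,
$$k_px_N^{-\sigma}\le\Lambda(x)\le(k_p+C2^{-\sigma})x_N^{-\sigma}\le2k_px_N^{-\sigma}.$$
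Set $Z(x)=k_px_N^{-\sigma}u(x)^q$ and $c_0=(1-s)/4$. We have shown that
\begin{equation}\label{twosided}
c_0(1+I_+)\le Z\le W\le1+I_+\qquad\hbox{at low points.}
\end{equation}

We now fix the parameters, in this order. Let $\delta=1/128$. Choose $\theta\in(0,1)$ so that $b=1-\theta^2$ satisfies $\delta(10b)^{-s}\ge5$. Choose $M$ with $2M^{\theta-1}c_0^{-\theta}<1$. Finally, define $d=d(p)$ by $qd^\gamma=\delta\log q$. Then $d\to0$ and $\log(1/d)=O(\log q)$.

\emph{Step 2: $Z(x)\ge M$ if $x'=0$ and $d/2\le x_N\le2d$.} Suppose that $Z(x)<M$. The points of $P=\{|y'|\le q^{-1/2},\ 1/8\le y_N\le1/5\}$ are low. So, for $y\in P$,
$$u(y)^q\ge c_0\,y_N^\sigma/k_p,\qquad \frac{u(x)}{u(y)}\le\Big(\frac M{c_0}\Big)^{1/q}(16d)^\gamma\le32\,d^\gamma .$$
It follows that $(1-u(x)/u(y))^q\ge e^{-64qd^\gamma}=q^{-1/2}$. Moreover $|y-x|^2\le y_N^2(1+64/q)$, so $K(x-y)\ge c\,y_N^{-\sigma}$. Therefore
$$I_+(x)\ge c\,k_p^{-1}q^{-1/2}|P|\ge c\,q^{1/2}.$$
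This contradicts \eqref{twosided}, which gives $I_+(x)\le M/c_0$.

\emph{Step 3: $Z(x)\le2$ if $x'=\theta^2e_1$ and $d/2\le x_N\le2d$.} By the upper bound in \eqref{radial},
$$I_+(x)\le u(x)^q\int_{\Sp}R(x,-\omega)^{-\sigma}\,\Phi\Big(\frac{R(x,\omega)}{R(x,-\omega)}\Big)d\omega,\qquad\Phi(T)=\int_0^T\zeta(t)^q\,\frac{dt}t ,$$
where $\zeta(t)=(1+1/t)^\gamma-t^{-\gamma}$. The function $\zeta$ is increasing, $\zeta(t)\le\min\{1,t^{1-\gamma}\}$, and $\zeta(T)\le1-T^{-\gamma}/2$ for $T\ge T_0(s)$. Hence, for large $T$,
$$\Phi(T)\le C\log T\,\exp\big(-(q-1)T^{-\gamma}/2\big).$$

If $\omega_N\ge4/5$, then $R(x,\omega)\le5b$ and $R(x,-\omega)\ge d/2$. If $\omega_N<4/5$, then $R(x,\omega)\le2$ and $R(x,-\omega)\ge5x_N/4$. Thus
$$I_+(x)\le W(x)\Big[\sigma\,\Phi(10b/d)+Ck_p^{-1}(4/5)^\sigma\,\Phi(4/d)\Big].$$
By the choice of $\theta$, we have $(10b/d)^{-\gamma}\ge5(\log q)/q$, and so $\Phi(10b/d)\le Cq^{-2}\log q$. Also $\Phi(4/d)\le C\log q$. The bracket therefore tends to $0$, so that $I_+(x)\le W(x)/2$. Then \eqref{twosided} gives $Z(x)\le W(x)\le2$.

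\emph{Step 4: conclusion.} Consider the set $E=\{k_pu^q\ge d^\sigma\}$ and the points
$$x^0=(0,\,dM^{-1/\sigma}),\qquad x^1=(\theta e_1,\,d\,c_0^{-1/\sigma}),\qquad x=(1-\theta)x^0+\theta x^1 .$$
All three points are low, and their heights lie in $[d/2,2d]$. Step 2 shows that $x^0\in E$, and \eqref{twosided} shows that $x^1\in E$. By Step 3,
$$\frac{k_pu(x)^q}{d^\sigma}\le2\Big((1-\theta)M^{-1/\sigma}+\theta c_0^{-1/\sigma}\Big)^\sigma .$$
As $p\to\infty$, the right-hand side tends to $2M^{\theta-1}c_0^{-\theta}<1$. So $x\notin E$, and $E$ is not convex.
\end{proof}

\end{document}
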